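\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Pull-in threshold for a stationary MEMS model]{Pull-in threshold and exact multiplicity for a stationary free boundary problem modeling MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibria of a clamped elastic plate coupled to the electrostatic potential in the free domain beneath it are studied. For every aspect ratio there is no equilibrium at large voltages, there are exactly two at small voltages, and these two are joined by a curve of equilibria. Without self-stretching, the largest voltage on this curve is the sharp threshold for the existence of even equilibria. For small aspect ratios, with or without self-stretching, the curve is analytic and contains every equilibrium. The main tool is a comparison principle for the slope of the plate, which stems from the second derivative of the electrostatic energy being a Dirichlet form.
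\end{abstract}
\maketitle

\section{Introduction}

An idealized electrostatic microelectromechanical system (MEMS) consists of a clamped elastic plate which a voltage difference pulls toward a rigid ground plate. In equilibrium, the deflection $u>-1$ on $I:=(-1,1)$ and the potential $\psi$ in
$\Omega(u):=\{(x,z)\in I\times\R:\ -1<z<u(x)\}$ satisfy
\begin{align}
\beta u''''-\big(\tau+a\|u'\|_2^2\big)u''&=-\lambda\big(\e^2\psi_x^2+\psi_z^2\big)(x,u(x))\quad\text{in } I,\label{ueq}\\
u(\pm1)=u'(\pm1)&=0,\\
\e^2\psi_{xx}+\psi_{zz}&=0\quad\text{in }\Omega(u),\label{psieq}\\
\psi&=\frac{1+z}{1+u(x)}\quad\text{on }\partial\Omega(u).\label{psibc}
\end{align}
The constants $\beta>0$, $\tau\ge0$, and $a\ge0$ measure bending, external stretching, and self-stretching. The aspect ratio is $\e>0$, and $\lambda>0$ is proportional to the squared voltage. Since $u$ determines $\psi$, a \emph{solution} is a function $u\in H^4(I)$ with $\min u>-1$ for which \eqref{ueq}--\eqref{psibc} hold. Solutions are critical points of $\E_m-\lambda\E_e$, where
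\[
\E_m(u):=\frac\beta2\|u''\|_2^2+\frac\tau2\|u'\|_2^2+\frac a4\|u'\|_2^4,\qquad
\E_e(u):=\int_{\Omega(u)}\big(\e^2\psi_x^2+\psi_z^2\big)\,\rd(x,z).
\]

Formally setting $\e=0$ leads to the small gap model
\begin{equation}\label{SG}
\beta u''''-\big(\tau+a\|u'\|_2^2\big)u''=-\frac{\lambda}{(1+u)^2},\qquad u(\pm1)=u'(\pm1)=0 .
\end{equation}
For $a=0$, Lauren\c cot and Walker \cite{LW14b} proved that \eqref{SG} has a pull-in threshold, with at least two even solutions below it and none above it. They also found a curve of solutions ending at an explicit touchdown profile. Exact multiplicity results covering the case $\tau=a=0$ are due to Lin and Pan \cite{LP}; see also Korman \cite{Ko04}. These works use that the right-hand side of \eqref{SG} is a local and monotone function of $u$.

Much less is known for $\e>0$. A branch of solutions $U_\lambda$ emanates from $0$, and for $a=0$ and small $\e$ there is no solution when $\lambda$ is large \cite{LW14a}. The main theorem of \cite{LW16} provides, for each $\rho>2$, an even solution $u_\rho$ with $\E_e(u_\rho)=\rho$ at a voltage $\lambda_\rho=O(\rho^{-2})$. Hence there are two solutions along some sequence $\lambda_j\to0$. It is conjectured there that the $u_\rho$ lie on a smooth curve. Their limit as $\e\to0$ is studied in \cite{LW17a}. The survey \cite[Sections~1.3 and~4.1]{LW17} presents a sharp threshold as expected but unproved, and we know of no later progress on these questions.

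To state our results, let $\omega$ be the unique minimizer of the strictly convex functional $\E_m$ among the clamped functions with $\omega(0)=-1$, and set
\[
\kappa:=\omega''(0)>0,\qquad F:=\beta\|\omega''\|_2^2+\tau\|\omega'\|_2^2+a\|\omega'\|_2^4 .
\]
For instance, if $\tau=a=0$, then $1+\omega=3x^2-2|x|^3$, $\kappa=6$, and $F=24\beta$.

\begin{theorem}\label{T1}
Let $\beta>0$, $\tau\ge0$, $a\ge0$, and $\e>0$ be arbitrary.
\begin{itemize}
\item[(i)] There is $\Lambda>0$ such that \eqref{ueq}--\eqref{psibc} has no solution for $\lambda>\Lambda$.
\item[(ii)] There is $\lambda_0>0$ such that \eqref{ueq}--\eqref{psibc} has exactly two solutions $U_\lambda$ and $V_\lambda$ for every $\lambda\in(0,\lambda_0]$. Both are even and analytic in $\lambda$. As $\lambda\to0$, we have $U_\lambda\to0$ in $H^4(I)$, $V_\lambda\to\omega$ in $C^2(\bar I)$, and
\[
1+V_\lambda(0)\sim\Big(\frac{\pi\lambda}{F\sqrt{2\kappa}}\Big)^{2/3}.
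\]
Moreover, $u_\rho=V_{\lambda_\rho}$ for large $\rho$, and $\lambda_\rho\sim4\pi^2F\kappa^{-1}\rho^{-3}$ as $\rho\to\infty$.
\item[(iii)] There is an injective continuous curve $\Gamma$ of pairs $(\lambda,u)$, with $u$ an even solution, which begins with the branch $(\lambda,U_\lambda)$ and ends with the branch $(\lambda,V_\lambda)$. If $\lambda^*=\lambda^*(\tau,a)$ denotes the maximum of $\lambda$ on $\Gamma$, then there are at least two even solutions for every $\lambda\in(0,\lambda^*)$, and at least one for $\lambda=\lambda^*$.
\end{itemize}
\end{theorem}

The next two theorems identify $\lambda^*$ as the pull-in threshold. The first holds for every aspect ratio.

\begin{theorem}\label{T2}
Let $\beta>0$, $\tau\ge0$, and $\e>0$.
\begin{itemize}
\item[(i)] If $a=0$, there is no even solution for $\lambda>\lambda^*$.
\item[(ii)] If $a>0$, then $\lambda^*(\tau,a)\ge\lambda^*(\tau,0)$, and there is no even solution for $\lambda>\lambda^*(T_*,0)$. Here $T_*$ depends only on $\beta,\tau,a$, and $T_*\to\tau$ as $a\to0$.
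\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Given $\beta>0$, $\tau\ge0$, and $a\ge0$, there is $\e_0>0$ such that the following holds for $\e\in(0,\e_0]$. The curve $\Gamma$ is a one-dimensional analytic submanifold of $\R\times H^3(I)$ and contains all solutions. In particular, every solution is even, all $(\lambda_\rho,u_\rho)$ lie on $\Gamma$, and there is no solution for $\lambda>\lambda^*$. If $a=0$, there are exactly two solutions for $\lambda<\lambda^*$ and exactly one for $\lambda=\lambda^*$.
\end{theorem}

The conjecture of \cite{LW16} thus holds in full for small $\e$, and for large $\rho$ whatever the value of $\e$. Two questions remain open for $\e>\e_0$. We do not exclude non-even solutions with $\lambda_0<\lambda\le\Lambda$, and for $a>0$ we only bracket the threshold.

The proofs do not use any pointwise monotonicity of the electrostatic force. We show instead that $\E_e$ is convex and that its second derivative is a Dirichlet form in the sense of Beurling and Deny \cite{BD59}. It follows that, for even deflections, the \emph{total} force on $(0,x)$ is a monotone function of the \emph{slope} $u'|_{(0,1)}$. Since the slope solves a second-order equation, a comparison principle results. Convexity also turns elementary bounds on $\E_e$ into sharp asymptotics near touchdown. For the small gap model, such asymptotics were derived formally by Lindsay and Ward \cite{LiW11}.

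Section~\ref{S2} treats the electrostatic energy and Section~\ref{S3} contains the a priori estimates. Theorems~\ref{T1}, \ref{T2}, and~\ref{T3} are proved in Sections~\ref{S4}, \ref{S5}, and~\ref{S6}, respectively.

\section{The electrostatic potential and energy}\label{S2}

For $k\ge2$, let $H_D^k$ be the space of $u\in H^k(I)$ with $u(\pm1)=u'(\pm1)=0$. Put $X:=H_D^3$ and $\U:=\{u\in X:\min u>-1\}$. For $u\in\U$ we write
\[
v:=1+u,\qquad b:=\frac{1+z}{v(x)},\qquad \nabla_\e:=(\e\partial_x,\partial_z),\qquad \Delta_\e:=\nabla_\e\cdot\nabla_\e .
\]
The boundary of $\Omega(u)$ consists of the top $z=u(x)$, the bottom $z=-1$, and the walls $x=\pm1$. On the top $\psi_x=-u'\psi_z$, so the force in \eqref{ueq} is
\[
g(u)(x):=|\nabla_\e\psi|^2(x,u(x))=\big(1+\e^2u'(x)^2\big)\,\psi_z(x,u(x))^2 .
\]

The coordinates $(x,\eta):=(x,b)$ map $\Omega(u)$ onto $\mathcal R:=I\times(0,1)$. We write $\psi=\eta+\Phi_u(x,\eta)$ and use two facts from \cite[Lemma~4.3~(ii) and Proposition~2.6]{LW16}. First, in these coordinates $\Delta_\e$ is an isomorphism from $H^2(\mathcal R)\cap H_0^1(\mathcal R)$ onto $L_2(\mathcal R)$. Second, $\E_e\in C^1(\U)$ with
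\[
D\E_e(u)\chi=-\int_Ig(u)\chi\,\rd x .
\]
The coefficients of the transformed operator are analytic functions of $u\in\U$ with values in $L_\infty(\mathcal R)$. Hence $u\mapsto\Phi_u\in H^2(\mathcal R)$ and $g:\U\to L_2(I)$ are analytic. Since $X\subset C^{2,1/2}(\bar I)$, local boundary regularity \cite[Chapters~6 and~9]{GT01} shows that $\Phi_u$ and its directional derivatives with respect to $u$ are $C^2$ up to the boundary, away from the corners.

\subsection{Electrostatic potential}

\begin{lemma}\label{L21}
Let $u\in\U$.
\begin{itemize}
\item[(i)] If $\e\le R$, $\|u\|_{C^2}\le R$, and $v\ge1/R$, then $1/C\le\psi_z\le C$ in $\Omega(u)$ and $1/C\le g(u)\le C$ in $I$, where $C=C(R)$.
\item[(ii)] If $u\le0$, then $|\psi_x|\le\|u'\|_\infty\psi_z$ in $\Omega(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There is $k=k(R)>0$ with $|\Delta_\e b|\le kv^{-2}\le k|\nabla_\e b|^2$. The functions $(e^{kb}-1)/(e^k-1)$ and $(1-e^{-kb})/(1-e^{-k})$ are therefore a subsolution and a supersolution to \eqref{psieq}--\eqref{psibc}. Both agree with $\psi$ on the top and the bottom, so $\psi_z$ is bounded there from above and from below by positive constants. On the walls $\psi_z=1$. Since $\psi_z\in H^1(\Omega(u))$ and $\Delta_\e\psi_z=0$, the weak maximum principle gives the claim.

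(ii) With $P:=\|u'\|_\infty$, comparison yields $1+z\le\psi\le1+z+P(1\mp x)$. Thus $|\psi_x|\le P=P\psi_z$ on the walls. Also $|\psi_x|\le P\psi_z$ on the top and the bottom. Now apply the weak maximum principle to $P\psi_z\pm\psi_x$.
\end{proof}

The Maxwell stress $M:=(2\e\psi_x\psi_z,\ \psi_z^2-\e^2\psi_x^2)$ satisfies $\nabla_\e\cdot M=0$ and $|M|=|\nabla_\e\psi|^2$. If $u\le0$, then $M\in H^1\cap L_\infty$ by Lemma~\ref{L21}. For $\zeta\in H^1(\Omega(u))$ vanishing on the bottom, the divergence theorem then gives
\begin{equation}\label{maxwell}
\int_Ig(u)\,\zeta(x,u(x))\,\rd x=\int_{\Omega(u)}M\cdot\nabla_\e\zeta\,\rd(x,z)-2\e^2\Big[\int_{-1}^0\psi_x\zeta\,\rd z\Big]_{x=-1}^{x=1}.
\end{equation}

\begin{lemma}\label{L22}
Let $\theta\in C^1(\bar I)$, and let $u\in\U$ satisfy $u\le0$, $\|u'\|_\infty\le R$, and $v\ge1/R$ on $\operatorname{supp}\theta$. If $\e\le R$, then $\int_I\theta^4g(u)\,\rd x\le C(R,\theta)$.
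\end{lemma}

\begin{proof}
Test \eqref{psieq} with $\theta^2(\psi-b)$. Since $|\psi-b|\le1$ and $\nabla_\e b$ is bounded where $\theta\ne0$, we get $\int\theta^2|\nabla_\e\psi|^2\le C$. Now take $\zeta=\theta^4b$ in \eqref{maxwell}, noting that $|\nabla_\e\zeta|\le C\theta^2$ and that $|\psi_x|\le R$ on the walls.
\end{proof}

\subsection{Electrostatic energy}

Set $K(x):=\int_{-1}^{u(x)}\psi_z^2\,\rd z$. As in \cite[Lemma~2.7]{LW16}, the Cauchy--Schwarz inequality and Dirichlet's principle with competitor $b$ give, for all $u\in\U$,
\begin{equation}\label{energy}
K\ge\frac1v,\qquad \int_IK\,\rd x\le\E_e(u)\le\int_I\frac{1+\e^2v'^2}{v}\,\rd x .
\end{equation}

For $\varphi\in H_0^1(I)$, let $\xi_\varphi$ be the minimizer of $\int_{\Omega(u)}\psi_z^2|\nabla_\e\xi|^2$ over $\xi\in b\varphi+H_0^1(\Omega(u))$. It exists by Lemma~\ref{L21} and is linear in $\varphi$. Define
\[
B_u(\varphi,\chi):=2\int_{\Omega(u)}\psi_z^2\,\nabla_\e\xi_\varphi\cdot\nabla_\e\xi_\chi\,\rd(x,z).
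\]
The next result is a form of Hadamard's second variation formula (see \cite{HP05}). The weight $\psi_z^2$ absorbs the usual curvature term.

\begin{proposition}\label{P23}
For $u\in\U$, $\varphi\in X$, and $\chi\in H_0^1(I)$,
\[
\int_I\big(Dg(u)\varphi\big)\chi\,\rd x=-B_u(\varphi,\chi).
\]
In particular, $D^2\E_e(u)=B_u$, and $\E_e$ is convex on $\U$.
\end{proposition}

\begin{proof}
A dot denotes the derivative at $s=0$ along $u+s\varphi$, taken at fixed $(x,z)$ for $\psi$ and at fixed $(x,\eta)$ for $\Phi$. Then $\Delta_\e\dot\psi=0$ and $\dot\psi=\dot\Phi-b\varphi\psi_z$. Put
\[
\xi:=-\dot\psi/\psi_z=b\varphi-\dot\Phi/\psi_z .
\]
Since $\dot\Phi\in H_0^1\cap L_\infty$ and $1/\psi_z\in H^1\cap L_\infty$, we have $\xi-b\varphi\in H_0^1(\Omega(u))$. The field $\psi_z^2\nabla_\e\xi=\dot\psi\nabla_\e\psi_z-\psi_z\nabla_\e\dot\psi$ is divergence free, so $\xi=\xi_\varphi$. Moreover, $\xi$ is $C^1$ up to the boundary away from the corners. On the top, $\xi=\varphi$ and $\nabla_\e\psi=\psi_z(-\e u',1)$, whence
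\[
Dg(u)\varphi=2\nabla_\e\psi\cdot\big(\nabla_\e\dot\psi+\varphi\nabla_\e\psi_z\big)=-2\psi_z\nabla_\e\psi\cdot\nabla_\e\xi=-2\psi_z^2\big(\xi_z-\e^2u'\xi_x\big).
\]
For $\chi\in C_c^\infty(I)$, Green's formula now gives
\[
\int_I\big(Dg(u)\varphi\big)\chi\,\rd x=-2\int_{\Omega(u)}\psi_z^2\nabla_\e\xi\cdot\nabla_\e(b\chi)\,\rd(x,z)=-B_u(\varphi,\chi).
\]
The general case follows by density.
\end{proof}

Using the competitor $b\varphi$, we obtain
\begin{equation}\label{Bup}
B_u(\varphi,\varphi)\le2\int_IK\Big[\frac{\varphi^2}{v^2}+\e^2\Big(\varphi'-\frac{\varphi v'}{v}\Big)^2\Big]\rd x .
\end{equation}
If $u\le0$, then \eqref{maxwell} with $\zeta=\xi_\varphi$ and Lemma~\ref{L21}~(ii) give
\begin{equation}\label{Blow}
\Big(\int_Ig(u)\varphi\,\rd x\Big)^2\le\big(1+\e^2\|u'\|_\infty^2\big)\,\E_e(u)\,B_u(\varphi,\varphi).
\end{equation}

We now come to the monotonicity property of the force.

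\begin{proposition}\label{P24}
Let $u_1,u_2\in\U$ be even, with $u_2'\le u_1'$ on $(0,1)$. Then
\[
\int_0^xg(u_2)\,\rd y\le\int_0^xg(u_1)\,\rd y,\qquad x\in[0,1].
\]
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the cone of even functions in $H_0^1(I)$ that are non-increasing on $[0,1]$. For $\varphi,\chi\in\mathcal P$ and $x,y\in\bar I$,
\[
|(\varphi-\chi)(x)-(\varphi-\chi)(y)|\le|(\varphi+\chi)(x)-(\varphi+\chi)(y)| .
\]
Hence $\varphi-\chi=\Theta(\varphi+\chi)$ for some $1$-Lipschitz function $\Theta$ with $\Theta(0)=0$. For any $u\in\U$, the function $\Theta(\xi_{\varphi+\chi})$ is then a competitor for $\xi_{\varphi-\chi}$. Therefore $B_u(\varphi-\chi,\varphi-\chi)\le B_u(\varphi+\chi,\varphi+\chi)$, that is, $B_u(\varphi,\chi)\ge0$.

Taking $\varphi:=u_2-u_1\in\mathcal P$, we infer from Proposition~\ref{P23} that
\[
\int_I\big(g(u_1)-g(u_2)\big)\chi\,\rd x=\int_0^1B_{u_1+s\varphi}(\varphi,\chi)\,\rd s\ge0,\qquad\chi\in\mathcal P .
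\]
Let $\chi$ tend to the indicator function of $(-x,x)$, and use that $g(u_1)$ and $g(u_2)$ are even.
\end{proof}

\section{A priori estimates}\label{S3}

For $T\ge0$, let $A_T:=\beta\partial_x^4-T\partial_x^2$, an isomorphism from $H_D^4$ onto $L_2(I)$. Set
\[
\langle\varphi,\chi\rangle_T:=\int_I(\beta\varphi''\chi''+T\varphi'\chi')\,\rd x,\qquad T(u):=\tau+a\|u'\|_2^2 .
\]
Part~(i) of the next lemma is the known sign-preserving property of $A_T$ \cite{Gr02,LW15}. We include its proof because part~(iii) builds on it.

\begin{lemma}\label{L31}
Let $u\in H_D^4$ solve $A_Tu=-f$, where $f$ is continuous and positive in $I$. Put $h:=\|u\|_\infty$ and $r:=\beta u'''-Tu'$.
\begin{itemize}
\item[(i)] There is $x_0\in I$ such that $u'<0$ on $(-1,x_0)$, $u'>0$ on $(x_0,1)$, and $u''(x_0)>0>u''(\pm1)$. In particular, $u<0$ in $I$.
\item[(ii)] For $\delta\in(0,1)$, we have $|r|\le C(\delta)(\beta+T)h$ on $[-1+\delta,1-\delta]$.
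\item[(iii)] $\|u'\|_\infty\le C\big(1+\sqrt{T/\beta}\big)h$, with an absolute constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $q:=u''$ satisfies $-\beta q''+Tq=f>0$. By the maximum principle, $\{q\ge0\}$ is an interval $[x_1,x_2]$, and $q>0$ in its interior. Since $\int_Iq=\int_Ixq=0$, the function $q$ changes sign at least twice. Thus $-1<x_1<x_2<1$, and (i) follows. Note also that $q$ is concave, hence decreasing, on $[x_2,1]$. So $u'$ is concave there.

(ii) The function $r$ is decreasing. For $0\le\theta\in C_c^\infty(-1,-1+\delta)$ with integral one,
\[
r(-1+\delta)\le\int_Ir\theta\,\rd x=\int_Iu\,(T\theta'-\beta\theta''')\,\rd x\le C(\delta)(\beta+T)h .
\]
The lower bound on $r(1-\delta)$ is obtained in the same way.

(iii) Let $p:=u'$ and $k:=\sqrt{T/\beta}$. After a reflection we may assume that $P:=\|p\|_\infty=p(x_2)$. If $x_2\le0$, concavity gives $h\ge\int_{x_2}^1p\ge P/2$.

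If $x_2>0$, put $\delta:=1/(4+4k)$. Since $\|p\|_1=2h$, there is $y\in[x_2-2\delta,x_2-\delta]$ with $|p(y)|\le2h/\delta$. By (ii) and the monotonicity of $r$, we have $p''\le k^2P+C(1+k^2)h$ on $[-1/2,1]$. The trapezoidal rule yields
\[
\frac{2h}\delta\ge\frac1{x_2-y}\int_y^{x_2}p\,\rd x\ge\frac P2-\frac h\delta-\frac{\delta^2}3\big(k^2P+C(1+k^2)h\big).
\]
As $\delta^2k^2\le1/16$, the claim follows.
\end{proof}

From now on we fix $\bar\e>0$ and assume $\e\le\bar\e$. Constants $C$ may depend on $\beta,\tau,a,\bar\e$. Let $\Sigma$ be the set of pairs $(\lambda,u)$ with $\lambda>0$ and $u$ a solution.

\begin{proposition}\label{P32}
There is $T_*$, as described in Theorem~\ref{T2}, such that every $(\lambda,u)\in\Sigma$ satisfies $T(u)\le T_*$ and
\[
\lambda+\lambda\|g(u)\|_1+\|u\|_{W_\infty^3}\le C,\qquad \min v\ge\lambda^2/C .
\]
Consequently, $\Sigma\cap\{\lambda\ge\lambda_1\}$ is compact in $\R\times X$ for every $\lambda_1>0$.
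\end{proposition}

\begin{proof}
Lemma~\ref{L31} applies with $T=T(u)$, $f=\lambda g(u)$, and $h<1$. Since $\|u'\|_2^2\le2\|u'\|_\infty$, we get $T\le\tau+Ca(1+\sqrt{T/\beta})$ with an absolute constant $C$. This gives $T\le T_*$, and then $\|u'\|_\infty\le C$. By Lemma~\ref{L31}~(ii),
\begin{equation}\label{inner}
\lambda\int_{-1+\delta}^{1-\delta}g(u)\,\rd x=r(-1+\delta)-r(1-\delta)\le C(\delta).
\end{equation}

Next, $H:=\e^{-1}\cos(\pi x)\sinh(\pi\e(1+z))$ satisfies $\Delta_\e H=0$. We apply Green's second identity to $H$ and $1-\psi\ge0$ in $\Omega(u)\cap\{|x|<1/2\}$. On the lateral sides $H$ vanishes and has a non-positive outer derivative. Therefore
\[
\int_{-1/2}^{1/2}(1+\e^2u'^2)\,(H\psi_z)(x,u(x))\,\rd x\ge\int_{-1/2}^{1/2}H_z(x,-1)\,\rd x=2 .
\]
Since $H$ and $u'$ are bounded, the Cauchy--Schwarz inequality gives $\int_{-1/2}^{1/2}g(u)\ge1/C$. Thus $\lambda\le C$ by \eqref{inner}.

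The bound on $u'$ implies that $v\ge1/2$ in a fixed neighborhood of $\pm1$. Lemma~\ref{L22} and \eqref{inner} then give $\lambda\|g(u)\|_1\le C$. Hence $r$ is bounded on $I$, and $\|u\|_{W^3_\infty}\le C$.

Finally, with $m:=\min v$, we have $v\le m+C(x-x_0)^2$. By \eqref{energy} and the convexity of $\E_e$,
\[
\frac1{C\sqrt m}\le\E_e(u)\le\E_e(0)-\int_Ig(u)u\,\rd x\le2+\frac C\lambda .
\]
So $m\ge\lambda^2/C$. For $\lambda\ge\lambda_1$, Lemma~\ref{L21}~(i) now bounds $u$ in $H^4(I)$, and compactness follows.
\end{proof}

\section{Small voltages and the global curve}\label{S4}

\subsection{The limit $\lambda\to0$}

Let $T_\omega:=T(\omega)$. The function $\omega$ is even and is characterized by $\omega(0)=-1$ and $A_{T_\omega}\omega=-F\delta_0$.

\begin{lemma}\label{L41}
Let $u_n$ be solutions with parameters $\e_n\le\bar\e$ and $\lambda_n\to0$. Along a subsequence, one of the following holds:
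\begin{itemize}
\item[(a)] $u_n\to0$ in $H^4(I)$;
\item[(b)] $u_n\to\omega$ in $C^2(\bar I)$, $\lambda_ng(u_n)\rightharpoonup F\delta_0$ as measures, and $m_n:=\min v_n$ satisfies $\lambda_nm_n^{-3/2}\to F\sqrt{2\kappa}/\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: The limit profile.} By Proposition~\ref{P32} we may assume that $u_n\to u$ in $C^2(\bar I)$ and that $\lambda_ng(u_n)$ converges to a measure $\mu$. Then $A_Tu=-\mu$ with $T=T(u)$. If $\min u>-1$, Lemma~\ref{L21}~(i) bounds $g(u_n)$, and (a) holds.

Otherwise, $\{u=-1\}$ is an interval $[x_-,x_+]\subset I$ by Lemma~\ref{L31}~(i), and it supports $\mu$ by Lemma~\ref{L22}. On $(x_+,1)$ the function $p=u'$ solves $\beta p''-Tp=\mathrm{const}$, vanishes at both ends, and has integral one. With $k=\sqrt{T/\beta}$ and $\ell=1-x_+$, solving this problem gives
\[
u''(x_+)=\frac{k^2}{k\ell\coth(k\ell/2)-2}\qquad(=6/\ell^2\text{ if }k=0).
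\]
This is positive, so $x_-=x_+$. The same formula holds with $\ell=1+x_-$, and its right-hand side is strictly decreasing in $\ell$. Hence $x_\pm=0$. Thus $\mu$ is a multiple of $\delta_0$, and $u$ solves the Euler--Lagrange equation of the convex problem defining $\omega$. So $u=\omega$ and $\mu=F\delta_0$.

\textbf{Step 2: The rate.} Let $x_n\to0$ be the minimum point of $v_n$. Since $\kappa>0$,
\begin{equation}\label{parab}
\frac1C\le\frac{v_n}{m_n+(x-x_n)^2}\le C,\qquad|v_n'|\le C|x-x_n|\qquad\text{on } I,
\end{equation}
and $v_n(x_n+t\sqrt{m_n})/m_n\to1+\kappa t^2/2$ for $t\in\R$. Fix $\chi\in X$ with $0\le\chi\le1$ and $\chi(0)=1$. For $|s|\le m_n/2$, \eqref{energy} and \eqref{parab} give
\begin{equation}\label{remainder}
0\le\E_e(u_n+s\chi)-\int_I\frac{\rd x}{v_n+s\chi}\le C .
\end{equation}
By convexity,
\[
s\int_Ig(u_n)\chi\,\rd x\ge\E_e(u_n)-\E_e(u_n+s\chi)\ge s\int_I\frac{\chi\,\rd x}{v_n(v_n+s\chi)}-C .
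\]
Taking $s=\pm\delta m_n$ with $\delta\in(0,1/2)$, we find
\[
\frac1{1+\delta}\int_I\frac\chi{v_n^2}\,\rd x-\frac C{\delta m_n}\le\int_Ig(u_n)\chi\,\rd x\le\frac1{1-\delta}\int_I\frac\chi{v_n^2}\,\rd x+\frac C{\delta m_n}.
\]
By dominated convergence,
\[
m_n^{3/2}\int_I\frac{\chi}{v_n^{2}}\,\rd x\to\int_\R\frac{\rd t}{(1+\kappa t^2/2)^{2}}=\frac\pi{\sqrt{2\kappa}} .
\]
As $\delta$ is arbitrary, $m_n^{3/2}\int g(u_n)\chi$ has the same limit. Since $\lambda_n\int g(u_n)\chi\to F$, the proof is complete.
\end{proof}

\subsection{The Morse index}

The Hessian of $\E_m-\lambda\E_e$ at $u$ is the following form on $H_D^2$:
\[
Q(\varphi,\chi):=\langle\varphi,\chi\rangle_{T(u)}+2a\int_Iu'\varphi'\,\rd x\int_Iu'\chi'\,\rd x-\lambda B_u(\varphi,\chi).
\]

\begin{lemma}\label{L42}
If $0\ne\varphi\in H_D^2$ and $\varphi(0)=0$, then $\langle\varphi,\varphi\rangle_{T_\omega}>F\varphi'(0)^2/\kappa$.
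\end{lemma}

\begin{proof}
We may assume $\varphi'(0)=1$. On $(0,1)$, the function $H:=\omega''$ solves $\beta H''=T_\omega H$ and is odd about $1/2$. It satisfies $H(0)=\kappa$ and $\beta H'(0+)=-F/2$, and it is positive on $[0,1/2)$. Hence $H/\kappa$ is the unique minimizer of
\[
e(f):=\int_0^{1/2}(\beta f'^2+T_\omega f^2)\,\rd x\qquad\text{subject to } f(0)=1,\ f(1/2)=0,
\]
and the minimum is $F/(2\kappa)$.

Let $f_\pm(x):=\varphi'(x)\pm\varphi'(1-x)$, so that $f_\pm(0)=1$. Since $f_-(1/2)=0$, we have $e(f_-)\ge F/(2\kappa)$. The function $f_+$ has mean zero on $(0,1/2)$, so it vanishes at an interior point. Replacing it by zero beyond this point shows that $e(f_+)>F/(2\kappa)$. Therefore
\[
\int_0^1(\beta\varphi''^2+T_\omega\varphi'^2)\,\rd x=\frac{e(f_+)+e(f_-)}2>\frac F{2\kappa}.
\]
The same bound holds on $(-1,0)$.
\end{proof}

\begin{lemma}\label{L43}
In Lemma~\ref{L41}, the Hessian $Q_n$ at $u_n$ is nondegenerate for large $n$. Its Morse index is zero in case~(a) and one in case~(b).
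\end{lemma}

\begin{proof}
In case (a), the forms $B_{u_n}$ are uniformly bounded by \eqref{Bup} and Lemma~\ref{L21}. Since $\lambda_n\to0$, the claim follows.

In case (b), \eqref{parab} and \eqref{remainder} give $\lambda_n\E_e(u_n)\le C\lambda_nm_n^{-1/2}\to0$, while $\lambda_n\int g(u_n)u_n\to-F$. By \eqref{Blow}, $Q_n(u_n,u_n)\to-\infty$. It therefore suffices to show that $Q_n$ is positive definite on the hyperplane $\{\varphi(x_n)=0\}$ for large $n$.

If this fails, then along a subsequence there are $\varphi_n$ with
\[
\varphi_n(x_n)=0,\qquad 1=\langle\varphi_n,\varphi_n\rangle_{T(u_n)}\le\lambda_nB_{u_n}(\varphi_n,\varphi_n).
\]
We may assume that $\varphi_n\to\varphi$ weakly in $H_D^2$ and strongly in $C^1(\bar I)$. Then $\varphi(0)=0$, $\langle\varphi,\varphi\rangle_{T_\omega}\le1$, and $|\varphi_n|\le C|x-x_n|$. From \eqref{Bup} and \eqref{parab},
\[
1\le2\lambda_n\int_I\frac{\varphi_n^2}{v_n^3}\,\rd x+\frac{C\lambda_n}{m_n}\int_I\Big(K_n-\frac1{v_n}\Big)\rd x+C\lambda_n\int_IK_n\,\rd x .
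\]
The last two terms are $O(\lambda_n/m_n)$ by \eqref{energy} and \eqref{remainder}, so they tend to zero. The first term converges to
\[
\frac{2F\sqrt{2\kappa}}\pi\,\varphi'(0)^2\int_\R\frac{t^2\,\rd t}{(1+\kappa t^2/2)^3}=\frac F\kappa\,\varphi'(0)^2 .
\]
Thus $\varphi\neq0$ and $\langle\varphi,\varphi\rangle_{T_\omega}\le F\varphi'(0)^2/\kappa$, contradicting Lemma~\ref{L42}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Part (i) is contained in Proposition~\ref{P32}. For the other parts, note that solutions are the zeros of the analytic map
\[
\F:\R\times\U\to X,\qquad\F(\lambda,u):=u+\lambda A_{T(u)}^{-1}g(u).
\]
By Lemma~\ref{L21}~(i), $\F(\lambda,\cdot)$ is a compact perturbation of the identity on the closure of each set
\[
O_{R,\delta}:=\{u\in X:\ \|u\|_X<R,\ \min u>-1+\delta\},\qquad \delta>0.
\]
So the Leray--Schauder degree \cite{Ze86} applies.

At a solution, Proposition~\ref{P23} gives $\langle D_u\F\varphi,\chi\rangle_{T(u)}=Q(\varphi,\chi)$. Hence $\mathrm{id}-D_u\F$ extends to a compact self-adjoint operator on $(H_D^2,\langle\cdot,\cdot\rangle_{T(u)})$. Its range lies in $X$, because $B_u(\varphi,\cdot)\in H^{-1}(I)$. If $Q$ is nondegenerate with Morse index $j$, then $D_u\F$ is therefore invertible and the zero has local degree $(-1)^j$.

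\emph{Proof of (ii).} By Lemmas~\ref{L41} and~\ref{L43}, there is $\lambda_0>0$, \emph{independent of $\e\le\bar\e$}, such that every solution with $\lambda\le\lambda_0$ is nondegenerate and of one of two types:
\[
\min u>-\tfrac14\ \text{ with local degree }1,\qquad\text{or}\qquad\min u<-\tfrac34\ \text{ with local degree }-1 .
\]
Fix $\lambda\le\lambda_0$, and let $R$ exceed the bound in Proposition~\ref{P32}. The homotopy to $\lambda=0$ shows that the degree of $\F(\lambda,\cdot)$ on $O_{R,1/2}$ is one. So there is exactly one solution $U_\lambda$ of the first type. For small $\delta$, the homotopy to $\Lambda+1$ shows that the degree on $O_{R,\delta}$ is zero. So there is exactly one solution $V_\lambda$ of the second type.

By uniqueness, both are even. They are analytic in $\lambda$ by the implicit function theorem, and Lemma~\ref{L41} gives their behavior as $\lambda\to0$. Since $\lambda_\rho\to0$ as $\rho\to\infty$ and $\E_e(U_\lambda)\to2$, we have $u_\rho=V_{\lambda_\rho}$ for large $\rho$. With $m:=1+u_\rho(0)$, \eqref{remainder} gives $\rho\sim\pi\sqrt{2/(\kappa m)}$. This yields the rate of $\lambda_\rho$.

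\emph{Proof of (iii).} We restrict $\F$ to even functions. Its zero set $Z$ in $\{\lambda\ge\lambda_0\}$ is compact, and $U_{\lambda_0}$ has local degree one. By the Leray--Schauder continuation principle, the connected component of $(\lambda_0,U_{\lambda_0})$ in $Z$ contains another point with $\lambda=\lambda_0$. This point must be $(\lambda_0,V_{\lambda_0})$.

As $\F$ is analytic and Fredholm, the Lyapunov--Schmidt reduction shows that $Z$ is locally homeomorphic to a finite-dimensional semi-analytic set. Such sets can be triangulated \cite{Lo64}, so $Z$ is locally path connected. The two points are thus joined by an injective arc in $Z$. Attaching the two branches over $(0,\lambda_0)$ gives $\Gamma$. Since $\lambda$ tends to zero at both ends of $\Gamma$, it takes each value in $(0,\lambda^*)$ at least twice. \qed

\section{The pull-in threshold}\label{S5}

We keep $\beta$ and $\e$ fixed and compare solutions for different stretching parameters.

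\begin{proposition}\label{P51}
Let $u_1\in\U\cap H_D^4$ be even and satisfy $A_{T_1}u_1=-\lambda_1g(u_1)$, where $\lambda_1>0$ and $0\le T_1\le\tau$. Then $\lambda_1\le\lambda^*(\tau,a)$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the set of even $u\in X$ for which $q:=u_1'-u'$ satisfies
\[
q>0\ \text{ in }(0,1),\qquad q'(0)>0>q'(1).
\]
Since $q(0)=q(1)=0$, the set $\mathcal O$ is open among the even functions in $X$. It contains $0$ by Lemma~\ref{L31}~(i), so $U_\lambda\in\mathcal O$ for small $\lambda$. Every $u\in\overline{\mathcal O}$ satisfies $u\ge u_1$, so $V_\lambda\notin\overline{\mathcal O}$ for small $\lambda$. Hence there is $(\lambda,u)\in\Gamma$ with $u\in\partial\mathcal O$. In particular, $q\ge0$ on $(0,1)$.

Put $S(x):=\int_0^xg(u)$ and $S_1(x):=\int_0^xg(u_1)$. Then $S\le S_1$ by Proposition~\ref{P24}. Integrating the equations for $u$ and $u_1$ from $0$ to $x$ gives
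\[
-\beta u'''+T(u)u'=\lambda S,\qquad-\beta u_1'''+T_1u_1'=\lambda_1S_1 .
\]
Since $u'\ge0$ on $(0,1)$ and $T(u)\ge T_1$,
\[
-\beta q''+T_1q=\lambda_1S_1-\lambda S+(T(u)-T_1)u'\ge(\lambda_1-\lambda)S_1\qquad\text{in }(0,1).
\]
If $\lambda<\lambda_1$, the strong maximum principle and Hopf's lemma give $u\in\mathcal O$, which is impossible. Thus $\lambda_1\le\lambda\le\lambda^*(\tau,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $u_1$ be an even solution for the parameters $(\tau,0)$. Proposition~\ref{P51} with $T_1=\tau$ shows that its voltage is at most $\lambda^*(\tau,a)$, for every $a\ge0$. This proves (i) and the first assertion of (ii). If $u_1$ is an even solution for the parameters $(\tau,a)$, then $T_1:=T(u_1)\le T_*$ by Proposition~\ref{P32}. Proposition~\ref{P51} for the parameters $(T_*,0)$ then gives the second assertion.
\end{proof}

\section{Small aspect ratios}\label{S6}

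In this section $\bar\e=1$, and $\lambda_0$ is the $\e$-independent number found in Section~\ref{S4}.

\subsection{Auxiliary results}

Let $\E_0(u):=\int_Iv^{-1}\,\rd x$.

\begin{lemma}\label{L61}
Let $u\in\U$ satisfy $\|u\|_{C^1}\le R$ and $v\ge1/R$, and let $\e\le1$. For $j\le3$, the multilinear form $D^j(\E_e-\E_0)(u)$ has norm at most $C(R)\e^2$ with respect to the $C^1$-norm.
\end{lemma}

\begin{proof}
In the coordinates $(x,\eta)$, the Dirichlet integral is the quadratic form
\[
d_u(f,f):=\int_{\mathcal R}\Big[\e^2v\Big(f_x-\eta\frac{v'}vf_\eta\Big)^2+\frac{f_\eta^2}v\Big]\rd(x,\eta).
\]
It is bounded and coercive for the norm $\|f\|_\e^2:=\int_{\mathcal R}(\e^2|f_x|^2+|f_\eta|^2)$, uniformly in $\e\le1$. These properties persist on a ball around $u$ in the complexification of $C^1(\bar I)$, with a radius depending only on $R$. On this ball, the solution $\Phi\in H_0^1(\mathcal R)$ of $d_u(\eta+\Phi,\cdot)=0$ is holomorphic in $u$.

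For $f\in H_0^1(\mathcal R)$ we have $\int f_\eta/v=0$, and therefore $|d_u(\eta,f)|\le C\e\|f\|_\e$. Hence $\|\Phi\|_\e\le C\e$, and
\[
\E_e(u)=d_u(\eta,\eta)+d_u(\eta,\Phi)=\E_0(u)+O(\e^2)
\]
on the whole ball. Cauchy's estimates complete the proof.
\end{proof}

We next study the linearization of \eqref{SG}. The use of initial value problems below follows the approach of \cite{Ko04,LP}. Stretching is handled by a maximum principle for $(\varphi/u')'$.

\begin{lemma}\label{L62}
Let $u>-1$ solve \eqref{SG} with $\lambda>0$. Put $T:=T(u)$ and $L:=A_T-2\lambda v^{-3}$.
\begin{itemize}
\item[(i)] If $\varphi\in H_D^4$ and $\nu\in\R$ satisfy
\begin{equation}\label{lin}
L\varphi=\theta u''-\nu v^{-2},\qquad\theta:=2a\int_Iu'\varphi'\,\rd x,
\end{equation}
and $\varphi(0)=0$, then $\varphi=0$ and $\nu=0$.
\item[(ii)] If $\varphi\in H_D^4$ satisfies $L\varphi=0$ and $\varphi(0)>0$, then $\varphi>0$ in $I$.
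\end{itemize}
\end{lemma}

\begin{proof}
All functions involved are smooth on $\bar I$. We repeatedly use the following fact about initial value problems.
\begin{itemize}
\item[(C)] Let $c>0$ be continuous. Assume that $A_Tf-cf\ge0$ on $[0,\ell]$ and $f^{(j)}(0)\ge0$ for $0\le j\le3$. Then either $f\equiv0$, or $f(\ell)>0$ and $f'(\ell)>0$.
\end{itemize}
Indeed, $(f,f',f'',f''')$ solves a linear system with non-negative coefficients, source, and initial data. All four components are therefore non-negative and non-decreasing.

\textbf{Step 1: The shape of $u$.} Let $x_0$ be the minimum point of $u$, say $x_0\ge0$. Put $f(s):=u(x_0+s)-u(x_0-s)$ on $[0,\ell]$, where $\ell:=1-x_0$. Then $A_Tf=cf$ for some $c>0$, and $f(0)=f'(0)=f''(0)=0$. By Lemma~\ref{L31}~(i), $f(\ell)\ge0\ge f'(\ell)$. Applying (C) to $f$ or $-f$ shows that $f\equiv0$. Hence $x_0=0$ and $u$ is even.

The slope $p:=u'$ is positive on $(0,1)$, has simple zeros at $0$ and $1$, and satisfies $Lp=0$. Thus $\beta(p'')''-Tp''\ge0$ on $(0,1)$. Also $p''(0)=0$ and $\beta p''(1)=-\lambda\int_0^1v^{-2}<0$. The maximum principle gives $p''\le0$, so that
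\[
W:=\beta(2p'^2-4pp'')+Tp^2\ge0\quad\text{on }[0,1].
\]
For a smooth function $f$, put $w:=(f/p)'$. A direct computation shows that
\begin{equation}\label{J}
-\beta(p^2w')'+Ww=J:=\beta(p'''f-p''f'+p'f''-pf''')+T(pf'-p'f),
\end{equation}
and that
\begin{equation}\label{JJ}
J'=-pLf,\qquad J(0)=\beta p'(0)f''(0)-\lambda v(0)^{-2}f(0).
\end{equation}

\textbf{Step 2: $\varphi$ is even.} In both (i) and (ii), the odd part $\varphi_o$ of $\varphi$ satisfies $L\varphi_o=0$. The function $f:=\varphi_o-\varphi_o'(0)p/p'(0)$ satisfies $Lf=0$ and $f(0)=f'(0)=f''(0)=f(1)=0$. Hence $f\equiv0$ by (C). Since $\varphi_o'(1)=0\ne p'(1)$, we conclude that $\varphi_o=0$.

\textbf{Step 3: Proof of (i).} Let $\sigma:=\theta/(2T)$ if $T>0$. If $T=0$, then $a=\theta=0$, and we put $\sigma:=0$. Since $L(xp)=2Tu''-4\lambda v^{-2}$, the even function $f:=\varphi-\sigma xp$ satisfies
\[
Lf=-\gamma v^{-2},\qquad\gamma:=\nu-4\sigma\lambda,\qquad f(0)=f(1)=0 .
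\]
If $f\equiv0$, then $\gamma=0$, and $\varphi'(1)=0$ gives $\sigma=0$. Thus $\varphi=0$ and $\nu=0$.

Suppose that $f\not\equiv0$. Changing the sign of $(\varphi,\nu)$ if necessary, we may assume that either $f''(0)>0$, or $f''(0)=0$ and $\gamma\le0$. By (C), $\gamma\le0$ is impossible. So $\gamma>0$ and $f''(0)>0$, and \eqref{JJ} gives $J>0$ on $[0,1]$.

The function $w$ is smooth on $[0,1]$. At a minimum point of $w$ we have $(p^2w')'\ge0$; this also holds at the endpoints, where $p=0$. Hence $w>0$ by \eqref{J}. Now $\varphi/p$ vanishes at $0$ and $1$ and has derivative $\sigma+w$. Therefore
\[
\sigma=-\int_0^1w\,\rd x<0,
\]
and in particular $T>0$. On the other hand, an integration by parts gives
\[
2T\sigma=\theta=4a\int_0^1p\varphi'\,\rd x=2a\int_0^1p^2(\sigma+w)\,\rd x .
\]
Since $2a\int_0^1p^2\le T$ and $w>0$, this forces $\sigma\ge0$, a contradiction.

\textbf{Step 4: Proof of (ii).} Take $f=\varphi$. By (C), $\varphi''(0)<0$. So $J$ is a negative constant by \eqref{JJ}. The function $w$ is smooth on $(0,1]$ and tends to $-\infty$ at $0$. Evaluating \eqref{J} at its maximum point shows that $w<0$. As $\varphi/p$ vanishes at $1$, we obtain $\varphi>0$ on $[0,1)$.
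\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

\textbf{Step 1: Nondegeneracy.} A pair $(\nu,\varphi)$ lies in the kernel of $D\F(\lambda,u)$ at a solution if and only if
\begin{equation}\label{kernel}
Q(\varphi,\chi)=\nu\,D\E_e(u)\chi,\qquad\chi\in H_D^2 .
\end{equation}
Consider $\e_n\to0$, solutions $(\lambda_n,u_n)$ with $\lambda_n\ge\lambda_0$, and kernel elements with $|\nu_n|+\|\varphi_n''\|_2=1$. By Proposition~\ref{P32} and Lemma~\ref{L21}, along a subsequence $(\lambda_n,u_n)\to(\lambda,u)$ in $\R\times X$, where $\min u>-1$. We may also assume that $\nu_n\to\nu$, and that $\varphi_n\to\varphi$ weakly in $H_D^2$ and strongly in $C^1(\bar I)$. By Lemma~\ref{L61}, $u$ solves \eqref{SG} and $(\nu,\varphi)$ solves \eqref{lin}. Moreover, $(\nu,\varphi)\ne0$, since otherwise \eqref{kernel} with $\chi=\varphi_n$ would give $\|\varphi_n''\|_2\to0$. Thus $\varphi(0)\ne0$ by Lemma~\ref{L62}~(i).

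It follows that, for small $\e$, the map
\[
(\nu,\varphi)\mapsto\big(D\F(\lambda,u)(\nu,\varphi),\ \varphi(0)\big)
\]
is injective at every $(\lambda,u)\in\Sigma$ with $\lambda\ge\lambda_0$. Being Fredholm of index zero, it is an isomorphism from $\R\times X$ onto $X\times\R$. Near such a point, $\Sigma$ is therefore an analytic curve on which $u(0)$ is a local coordinate. Where $\lambda\le\lambda_0$, the operator $D_u\F$ is invertible. Hence $\Sigma$ is a one-dimensional analytic submanifold.

\textbf{Step 2: $\Sigma=\Gamma$.} As the image of an open interval under an injective continuous map, $\Gamma$ is open in the one-dimensional manifold $\Sigma$. It is also closed in $\Sigma$, being the union of a compact arc and $\Sigma\cap\{\lambda\le\lambda_0\}$. So $\Sigma\setminus\Gamma$ is compact, open in $\Sigma$, and contained in $\{\lambda>\lambda_0\}$. If it were non-empty, the local coordinate $u(0)$ would attain a maximum on it, which is impossible.

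\textbf{Step 3: The case $a=0$.} Parametrize $\Gamma$ regularly, and consider a point where $\dot\lambda=0$. There $\lambda>\lambda_0$, and $\varphi:=\dot u$ satisfies $Q(\varphi,\cdot)=0$. We normalize the parameter so that $\|\varphi''\|_2=1$ and $\varphi(0)>0$. Differentiating the identity $\langle u,\chi\rangle_\tau=\lambda D\E_e(u)\chi$ twice along $\Gamma$ and then taking $\chi=\varphi$, we get
\[
\ddot\lambda\int_Ig(u)\varphi\,\rd x=\lambda\,D^3\E_e(u)[\varphi,\varphi,\varphi].
\]
Along any sequence of such points with $\e_n\to0$, Step~1 provides a subsequence whose limit satisfies $L\varphi=0$ and $\varphi(0)>0$. This limit is positive by Lemma~\ref{L62}~(ii). By Lemma~\ref{L61}, the integral on the left tends to $\int_I\varphi v^{-2}>0$, and the right-hand side tends to $-6\lambda\int_I\varphi^3v^{-4}<0$.

Hence, for small $\e$, every critical point of $\lambda$ on $\Gamma$ is a strict local maximum, so there is only one. Thus $\lambda$ increases strictly from $0$ to $\lambda^*$ along $\Gamma$ and then decreases strictly to $0$. \qed

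\end{document}
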